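# Symmetrical tableaux, complex roots, and the Shapiro conjecture for minuscule varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Purbhoo determined which points of $\mathrm{Gr}(n,2n+1)$ with square Wronskian lie on the orthogonal Grassmannian, assuming that the Wronskian has only real roots. We answer this question for arbitrary complex roots with arbitrary multiplicities. We prove both this answer and Purbhoo's theorem for every minuscule variety. We also prove a reality theorem for all flag varieties, which gives the Shapiro–Shapiro conjecture for the Cayley plane and the Freudenthal variety.

## 1. Introduction

### 1.1. Known results

Let $n\ge2$, let $N=n(n+1)/2$, and let $X=\mathrm{Gr}(n,\mathbb C_{2n}[t])$. Let $\mathrm{OG}\subset X$ consist of the subspaces that are isotropic for
$$\Big\langle\sum \xi_i\tfrac{t^i}{i!},\sum \eta_i\tfrac{t^i}{i!}\Big\rangle=\sum(-1)^i\xi_i\eta_{2n-i}.$$
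Every point of $\mathrm{OG}$ has a square Wronskian [P1]. Purbhoo asked when the converse holds, and proved the following.

**Theorem** [P2, Theorem 1]. *If $\mathrm{Wr}(x)$ is a square with only real roots, then $x\in\mathrm{OG}$ if and only if $x$ is labelled by a symmetrical tableau.*

By Möbius invariance, the roots may lie on any circle [P3, Theorem 1.1]. Later work treats Schubert curves in $\mathrm{OG}$ [GLP] and the inverse Wronski problem for ordinary Grassmannians [KP]. I know of no extension of the theorem to general complex roots or to exceptional types.

The tableau labelling rests on the Shapiro–Shapiro conjecture, which says that zero-dimensional Schubert problems for real osculating flags are transverse and have only real solutions. Mukhin, Tarasov and Varchenko proved it for Grassmannians [MTV1, MTV2], and Purbhoo deduced it for $\mathrm{OG}$ [P1]. It fails for general flag varieties and for Lagrangian Grassmannians [S]. I know of no earlier proof for the two exceptional minuscule varieties.

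### 1.2. Complex roots

For $x\in X$, let $D_x=\partial^n+a_1\partial^{n-1}+a_2\partial^{n-2}+\cdots$ be the differential operator with kernel $x$.

Put $M=(\mathrm{Sym}^2\mathbb C^n)^{\otimes N}$, with its standard bilinear form $(\cdot|\cdot)$. Since $\dim\mathrm{Sym}^2\mathbb C^n=N$, there is a totally antisymmetric tensor $\omega\in M$ with $(\omega|\omega)=1$, unique up to sign. For $b\in\mathbb C^N$, the coefficients of the column determinant
$$\mathcal D=\operatorname{cdet}\Big(\delta_{ij}\partial-\sum_{r=1}^N\frac{E_{ij}^{(r)}}{t-b_r}\Big)$$
are commuting operators on $M$ [T, CM]. Let $\pi_x$ be the spectral projection onto the generalized eigenspace on which $\mathcal D$ has eigenvalue $D_x$. Put $\pi_x=0$ if there is no such eigenspace.

**Theorem A.** *Let $x\in X$ have $\mathrm{Wr}(x)=P^2$.*

*(a) Let $P=\prod_{r=1}^N(t-b_r)$ with arbitrary $b_r\in\mathbb C$. Then $x\in\mathrm{OG}$ if and only if $\pi_x\omega\neq0$. In that case*
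$$(\omega|\pi_x\omega)=\operatorname{mult}(x)/d,$$
*where $d$ is the degree of the map $\sqrt{\mathrm{Wr}}:\mathrm{OG}\to\mathbb P^N$ and $\operatorname{mult}(x)$ is the multiplicity of $x$ in its fibre.*

*(b) If $P$ is squarefree, then $x\in\mathrm{OG}$ if and only if $a_2=2P''/P$.*

A Möbius transformation removes roots at $\infty$, so part (a) covers every square Wronskian.

### 1.3. Reality for all flag varieties

Let $G$ be a simply connected simple complex group with Chevalley generators $e_i,f_i$ ($i\in I$) and the corresponding split real form. We use the standard notation $B,B^-,U,U^-,\mathfrak h,W,\alpha_i,\varpi_i,\rho^\vee$. Put $f=\sum_i f_i$.

Fix $J\subsetneq I$. Let $Q\supset B^-$ be the parabolic subgroup whose Levi subgroup $L$ has simple roots $J$, and put $Y=Q\backslash G$. Let $W^J$ be the set of minimal representatives of $W_J\backslash W$. For $w\in W$ put
$$\lambda_w=w\rho^\vee-\rho^\vee .$$

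For $a\in\mathbb C$ put $\sigma_a=e^{af}$, and put $\sigma_\infty=\dot w_0$. The osculating Schubert cell
$$Y_w^\circ(a)=\{Qg: g\sigma_a\in Q\dot wB\},\qquad w\in W^J,$$
has codimension $\ell(w)$. Its closure is $Y_w(a)$.

Let $\Delta_i$ be the principal generalized minor, so that $\Delta_i(\gamma_-h\gamma_+)=h^{\varpi_i}$ on the open cell $B^-B$. The *Wronskians* of $y=Qg$ are
$$\mathrm{Wr}_k(y)=\Delta_k(ge^{tf}),\qquad k\notin J.$$
They are defined up to scalars and are binary forms of degree $N_k=\langle\varpi_k,2\rho^\vee\rangle$. All of this is equivariant under the principal $SL_2$, which acts on $t$ by Möbius transformations.

We call $Y$ *minuscule* if $I\setminus J=\{k\}$ and $\varpi_k$ is minuscule.

**Theorem B.** *Let $a_1,\dots,a_s\in\mathbb{RP}^1$ be distinct, and let $w_1,\dots,w_s\in W^J$ satisfy*
$$-\sum_r\langle\varpi_k,\lambda_{w_r}\rangle=N_k\quad\text{for all }k\notin J.\tag{1}$$
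*Then the scheme $\bigcap_rY_{w_r}(a_r)$ is finite and reduced, and all its points are real. In particular:*

*(i) A point of $Y$ whose Wronskians all have only real roots is real.*

*(ii) If $Y$ is minuscule and $\sum_r\ell(w_r)=\dim Y$, then the intersection is transverse and all its points are real.*

For example, 16 distinct real osculating Schubert divisors on the Cayley plane always meet in 78 real points. On the Freudenthal variety, 27 such divisors always meet in 13110 real points. For non-minuscule $Y$, condition (1) is not the usual codimension condition, so there is no conflict with the known counterexamples.

### 1.4. All minuscule varieties

Let $Y$ be minuscule of dimension $N$, and write $\mathrm{Wr}=\mathrm{Wr}_k$. Then $\mathrm{Wr}:Y\to\mathbb P^N$ is finite and flat, of degree $d=\deg Y$. Let $Y(b)$ be the fibre over $\prod_{r=1}^N(t-b_r)$.

Let $\check{\mathfrak l}\subset\check{\mathfrak g}$ be the Langlands duals of $\mathfrak l\subset\mathfrak g$. Let $\mathfrak n$ be the sum of the negative root spaces of $\check{\mathfrak g}$ outside $\check{\mathfrak l}$. It is an abelian subalgebra of dimension $N$, and an irreducible $\check{\mathfrak l}$-module of highest weight $-\alpha_k^\vee$. Put $M=\mathfrak n^{\otimes N}$, with its Shapovalov form $(\cdot|\cdot)$. Choose $\omega\in\bigwedge^N\mathfrak n\subset M$ with $(\omega|\omega)=1$.

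For each $b\in\mathbb C^N$, the Gaudin algebra $\mathcal B$ acts on $M$ (see §2). Let $\Sigma(b)$ be its set of joint eigenvalues, and let $\pi_\chi$ be the spectral projections. The set $\Sigma(b)$ plays the role of the Wronski fibre of the ambient Grassmannian. For distinct $b_r$, the image of $\mathcal B$ contains the operators
$$H_r=\sum_{s\ne r}\frac{\Omega_{rs}}{b_r-b_s},$$
where $\Omega$ is the Casimir tensor of $\check{\mathfrak l}$, including its centre, for the invariant form of $\check{\mathfrak g}$.

A *tableau* is a sequence $T=(0=\nu_0,\nu_1,\dots,\nu_N)$ of dominant weights of $\check{\mathfrak l}$ with $V_{\nu_m}\subset V_{\nu_{m-1}}\otimes\mathfrak n$. It is *symmetrical* if $V_{\nu_m}$ occurs in $\bigwedge^m\mathfrak n$ for every $m$. For real $b$, Lemma 7.1 labels the elements of $\Sigma(b)$ as $\chi_T(b)$.

**Theorem C.** *For every $b\in\mathbb C^N$ there is a natural injection $\mathrm{Op}:Y(b)\to\Sigma(b)$. Let $\chi\in\Sigma(b)$.*

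*(a) For arbitrary $b$, the eigenvalue $\chi$ is in the image if and only if $\pi_\chi\omega\ne0$. Moreover, writing $\phi(y)$ for the value of $\phi$ at $\mathrm{Op}(y)$,*
$$(\omega|\phi\,\omega)=\frac1d\sum_{y\in Y(b)}\operatorname{mult}(y)\,\phi(y)\qquad\text{for all }\phi\in\mathcal B.\tag{2}$$

*(b) For distinct $b_r$, it is in the image if and only if $\chi(H_r)=0$ for all $r$.*

*(c) For real $b$, it is in the image if and only if $\chi=\chi_T(b)$ for a symmetrical tableau $T$.*

For $Y=\mathrm{OG}$, part (c) is Purbhoo's theorem, as we show in §8.

### 1.5. Method and credit

We attach to each point of $Y$ an oper for the *Levi subgroup*, and show that this oper and the Wronskians determine the point.

The deep input is Rybnikov's theorem on Gaudin spectra [R]. Deducing reality from self-adjointness is the idea of [MTV1, MTV2]. The link between flag varieties, Miura opers and Bethe equations is due to Mukhin–Varchenko [MV] and Frenkel [F1]. The degeneration in §7 follows [P2]; compare also [HKRW].

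The equation in Theorem A(b) is the first constraint of the classical BKP reduction, so the content of that statement is sufficiency. It was suggested by Zabrodin's work on paired Calogero–Moser particles [Z].

## 2. Results used

Let $R$ be $\mathbb C$ or $\mathbb C[\epsilon]/(\epsilon^2)$, and put $R(t)=R\otimes\mathbb C(t)$. Let $\bar{\mathfrak l}$ be the quotient of $\mathfrak l$ by its centre. A bar denotes the projection $\mathrm{Lie}\,Q\to\bar{\mathfrak l}$. Put $\mathfrak s=[\check{\mathfrak l},\check{\mathfrak l}]$, whose weights lie in $\bar{\mathfrak h}$. Results stated in the literature for simple Lie algebras are applied to each simple factor of $\mathfrak s$.

**Opers.** A $\mathfrak g$-oper is an operator $\partial+f+q(t)$, with $q$ valued in $\mathfrak b$, up to conjugation by $U$-valued functions. Coefficients lie in $R(t)$ or $R((t-a))$.

This conjugation action is free, and every class has a unique canonical representative $\partial+f+\sum_jv_j(t)p_j$ [DS]. Here the $p_j$ are fixed real vectors whose heights are the exponents $d_j$. Each $v_j$ is a real differential polynomial in $q$. It is homogeneous of degree $d_j+1$ when $\partial$ has degree $1$ and the height $i$ part of $q$ has degree $i+1$. The oper is *Fuchsian at $\infty$* if $v_j=O(t^{-d_j-1})$ for all $j$. The same definitions apply to $\bar{\mathfrak l}$.

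Let $\lambda\in\bar{\mathfrak h}$ be dominant integral. An $\bar{\mathfrak l}$-oper has *type $\lambda$ at $a\in\mathbb C$* if, over $R((t-a))$, it has a representative
$$\partial+\bar f-\frac{\lambda}{t-a}+u_0(t),\qquad u_0\in\bar{\mathfrak h}\otimes R[[t-a]].$$
The type is unique if it exists, and type $0$ means regular.

This is the $\lambda$-regularity of [FG, §2.9], that is, the condition of prescribed residue and no monodromy. Indeed, the normal form used there is $\partial+\sum_j(t-a)^{\langle\alpha_j,\lambda\rangle}f_j+q$ with $q$ regular. Gauss decomposition of the fundamental solution normalized at $a$ makes $q$ Cartan-valued. Conjugation by $(t-a)^\lambda$ then gives our form.

For distinct $a_1,\dots,a_s\in\mathbb C$, let $\mathrm{Op}(\mathbf a,\boldsymbol\lambda)$ be the scheme of $\bar{\mathfrak l}$-opers that have type $\lambda_r$ at $a_r$, are regular elsewhere in $\mathbb C$, and are Fuchsian at $\infty$.

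**Gaudin algebras.** The affine Harish-Chandra map identifies the Feigin–Frenkel centre of $\mathfrak s$ with the differential algebra generated by the canonical coefficients $v_j$ of $\partial+\bar f+u$, where $u$ is $\bar{\mathfrak h}$-valued [F2, Theorem 8.1.5]. Let $S_j$ correspond to $v_j$. The substitution $x[-m]\mapsto\sum_rx^{(r)}/(a_r-t)^m$ turns the $S_j$ into commuting operators $S_j(t)$ on $V=\bigotimes_rV_{\lambda_r}$, which also commute with $\mathfrak s$. In our normalization, the product of the highest weight vectors has eigenvalue $\partial+\bar f-\sum_r\lambda_r/(t-a_r)$.

Let $\mathcal B$ be the polynomial ring in the Laurent coefficients at $\infty$ of the $v_j$, for opers Fuchsian at $\infty$. It acts on $V$ through the Laurent coefficients of the $S_j(t)$. This action is polynomial in $\mathbf a$, so it is also defined when some of the $a_r$ coincide. We identify opers with the characters of $\mathcal B$ that they define.

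**(G1)** [R, Theorem 3.2 and Corollary 3.4]. *For distinct $a_r$, the image of $\mathcal B$ in $\mathrm{End}\,V$ is the coordinate ring of $\mathrm{Op}(\mathbf a,\boldsymbol\lambda)$. For distinct real $a_r$, it is diagonalizable with simple spectrum on the space $V^{\rm sing}$ of singular vectors.*

**(G2)** [L, §2]. *The algebra $\mathcal B$ acts by operators that are symmetric for the Shapovalov form.*

Each $S_j$ is real, because its complex conjugate is a central element with the same Harish-Chandra image. The Shapovalov form is positive definite on real vectors. Hence for real $\mathbf a$ and $t$, the operators $S_j(t)$ have real eigenvalues. We obtain:

**(G3)** *For distinct real $a_r$, the scheme $\mathrm{Op}(\mathbf a,\boldsymbol\lambda)$ is finite and reduced, and all its points are real.*

## 3. The Levi oper of a point

**Lemma 3.1.** *For $g\in G$, we have $ge^{tf}\in B^-B$ for all but finitely many $t$. Also $\dot we^f\in B^-B$ for every $w\in W$.*

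*Proof.* This argument is standard. On a suitable disc, write $ge^{tf}=\beta_-(t)\dot v\beta_+(t)$ with $v\in W$ and holomorphic $\beta_-\in B^-$, $\beta_+\in B$. Taking logarithmic derivatives gives
$$\mathrm{Ad}(\beta_+)f\in\mathrm{Ad}(\dot v^{-1})\mathfrak b^-+\mathfrak b.$$
The left side has a nonzero component along every $f_i$. So $v\alpha_i>0$ for all $i$, and $v=1$. The second claim follows from $\dot we^{tf}=t^{-w\rho^\vee}\dot we^ft^{\rho^\vee}$, where we choose a square root of $t$ if necessary. ∎

Let $y\in Y(R)$ have representative $g\in G(R)$. By Lemma 3.1 we can write
$$ge^{tf}=p\gamma,\qquad p\in Q(R(t)),\quad\gamma\in U(R(t)).$$
Then $p^{-1}p'=\mathrm{Ad}(\gamma)f-\gamma'\gamma^{-1}$ lies in both $\mathrm{Lie}\,Q$ and $f+\mathfrak b$. Therefore
$$p^{-1}p'=f+q,\qquad q\in(\mathfrak b\cap\mathfrak l)\otimes R(t).$$

Define $\mathrm{Op}(y)$ to be the $\bar{\mathfrak l}$-oper $\partial+\bar f+\bar q$. It depends only on $y$, since $p$ is determined up to a constant left factor in $Q$ and a right factor valued in $U\cap L$. The construction commutes with complex conjugation. For $k\notin J$, the function $\Delta_k$ restricts to a character of $Q$, so
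$$\langle\varpi_k,q\rangle=\mathrm{Wr}_k(y)'/\mathrm{Wr}_k(y).\tag{3}$$

We may take $p\in B^-(R(t))$. Then $q$ equals
$$u=\sum_{i\in I}\frac{\tau_i'}{\tau_i}\,\alpha_i^\vee,\qquad\text{where }\tau_i(t)=\Delta_i(ge^{tf}).\tag{4}$$

Let $w_*$ be the longest element of $W^J$. The open cell $Y_1^\circ(\infty)$ consists of the points $Q\dot w_*\gamma$ with $\gamma\in U^-$.

**Lemma 3.2.** *(i) Let $a\in\mathbb C$ and $w\in W$. If $ge^{af}\in B^-(R)\dot wU(R)$, then $\tau_i$ is $(t-a)^{-\langle\varpi_i,\lambda_w\rangle}$ times a unit of $R[[t-a]]$. Hence, for $w\in W^J$, the oper of any $R$-point of $Y_w^\circ(a)$ has type $\bar\lambda_w$ at $a$.*

*(ii) If $g\in\dot w_*U^-(R)$, then $\tau_i$ has degree $-\langle\varpi_i,\lambda_{w_*}\rangle$ and leading coefficient $\Delta_i(\dot w_*e^f)\neq0$, and $\bar u=O(t^{-2})$. Hence the oper of any $R$-point of $Y_1^\circ(\infty)$ is Fuchsian at $\infty$, and each $\phi\in\mathcal B$ defines a regular function $\phi(y)$ on this cell.*

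*Proof.* For any $\gamma$, put $\gamma_t=t^{\rho^\vee}\gamma t^{-\rho^\vee}$. Then $\dot w\gamma e^{tf}=t^{-w\rho^\vee}(\dot w\gamma_te^f)t^{\rho^\vee}$, so
$$\Delta_i(\dot w\gamma e^{tf})=t^{-\langle\varpi_i,\lambda_w\rangle}\Delta_i(\dot w\gamma_te^f).$$
If $\gamma\in U(R)$, then $\gamma_t$ is polynomial in $t$ and equals $1$ at $t=0$. If $\gamma\in U^-(R)$, then $\gamma_t$ is polynomial in $t^{-1}$ and equals $1$ at $t=\infty$. Since $\Delta_i(\dot we^f)\ne0$ by Lemma 3.1, the claims about $\tau_i$ follow.

Orbit maps are smooth, so $R$-points of the cells have representatives of the stated forms. Now apply (4). For (ii), note that $-\lambda_{w_*}$ is the sum of the positive coroots outside $L$. This sum is $W_J$-invariant, so $\bar\lambda_{w_*}=0$. ∎

**Lemma 3.3.** *If $y,\tilde y\in Y(R)$ have the same oper, and their Wronskians agree up to units of $R$, then $y=\tilde y$.*

*Proof.* Write $ge^{tf}=p\gamma$ and $\tilde ge^{tf}=\tilde p\tilde\gamma$ as above. After changing $\tilde p$ by a right factor valued in $U\cap L$, the elements $q$ and $\tilde q$ have the same image in $\bar{\mathfrak l}$. By (3), they are then equal.

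Thus $\tilde pp^{-1}$ is a constant in $Q(R)$. Changing the representative $\tilde g$, we may assume $\tilde p=p$. Now $\gamma$ and $\tilde\gamma$ conjugate $\partial+f$ to the same operator. The action is free, so $\gamma=\tilde\gamma$ and $g=\tilde g$. ∎

## 4. Proof of Theorem B

After a real Möbius transformation, all the $a_r$ are finite. Put $Z=\bigcap_rY_{w_r}(a_r)$.

By Lemma 3.2 and equivariance, $\mathrm{Wr}_k$ vanishes at $a\in\mathbb P^1$ to order $-\langle\varpi_k,\lambda_w\rangle$ on $Y_w^\circ(a)$. This order is the height of $\varpi_k-w^{-1}\varpi_k$. When $w$ increases strictly in the Bruhat order on $W^J$, the order increases weakly for every $k\notin J$ and strictly for at least one.

Since $\mathrm{Wr}_k$ has exactly $N_k$ roots, condition (1) forces every point of $Z$ to lie in $Y_{w_r}^\circ(a_r)$ for each $r$, and in $Y_1^\circ(a)$ for all other $a$. Each cell is open in its closure, so the same holds for $R$-points of $Z$.

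Let $y\in Z(R)$. By Lemma 3.2, $\mathrm{Op}(y)$ is an $R$-point of $\mathrm{Op}(\mathbf a,(\bar\lambda_{w_r}))$. By the same lemma and (1), $\mathrm{Wr}_k(y)$ is a unit of $R$ times the fixed polynomial $\prod_r(t-a_r)^{-\langle\varpi_k,\lambda_{w_r}\rangle}$. Lemma 3.3 therefore gives an injection
$$Z(R)\hookrightarrow\mathrm{Op}(\mathbf a,(\bar\lambda_{w_r}))(R).$$

Now apply (G3). Taking $R=\mathbb C$ shows that $Z$ is finite. It also shows that each point is real, since a point and its conjugate have the same oper. Taking $R=\mathbb C[\epsilon]/(\epsilon^2)$ shows that all tangent spaces of $Z$ vanish, so $Z$ is reduced.

For (i), apply this to the roots of the Wronskians of the given point and the cells containing it.

For (ii), note that $-\lambda_w$ is a sum of $\ell(w)$ positive coroots outside $L$. Each of them pairs to $1$ with the minuscule weight $\varpi_k$. So $-\langle\varpi_k,\lambda_w\rangle=\ell(w)$ and $N_k=\dim Y$, and (1) is the codimension condition. A reduced finite intersection of smooth subvarieties whose codimensions sum to $\dim Y$ is transverse. ∎

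**From now on $Y$ is minuscule.** The map $\mathrm{Wr}:Y\to\mathbb P^N$ is a linear projection of the minimal embedding, and it has no base points by Lemma 3.1. Hence it is finite and flat of degree $d=\deg Y$. By Chevalley's formula, $d$ is the number of maximal chains in $W^J$. For distinct real $b_r$, Theorem B shows that $Y(b)=\bigcap_rY_{s_k}(b_r)$ has $d$ distinct points.

For distinct $b_r$, Lemma 3.2 and (G1) give $\mathrm{Op}(Y(b))\subset\Sigma(b)$. Counted with multiplicities, both $Y(b)$ and $\Sigma(b)$ vary continuously with $b$, so the inclusion holds for all $b$. With Lemma 3.3, this gives the injection in Theorem C.

## 5. Distinct roots: proof of Theorem C(b)

Let $(\cdot,\cdot)$ be the form on $\mathfrak h$ induced by the invariant form of $\check{\mathfrak g}$. For a $\mathfrak g$-oper $\partial+f+u$ with $u$ valued in $\mathfrak h$, the first canonical coefficient is a fixed nonzero multiple of
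$$c=\tfrac12(u,u)+(\rho^\vee,u').$$
We write $c$ for this invariant of any $\mathfrak g$-oper.

Suppose that $u=\alpha_i^\vee/(t-z)+u_0(t)$ with $u_0$ regular at $z$. Then $\operatorname{Res}_zc=(\alpha_i^\vee,u_0(z))$. With $\gamma=\exp(e_i/(t-z))$, a direct computation gives
$$\gamma^{-1}(\partial+f+u)\gamma=\partial+f+u_0+\frac{\langle\alpha_i,u_0(t)\rangle}{t-z}\,e_i.\tag{5}$$
So the oper is regular at $z$ if $\operatorname{Res}_zc=0$.

Given an $\bar{\mathfrak l}$-oper $\chi$ and a polynomial $P$, choose $q$ valued in $\mathfrak b\cap\mathfrak l$ such that $\partial+\bar f+\bar q$ represents $\chi$ and $\langle\varpi_k,q\rangle=P'/P$. The $\mathfrak g$-oper $\partial+f+q$ is independent of this choice, because $U\cap L$ fixes $f_k$. We call it the *lift* of $(\chi,P)$.

**Proposition 5.1.** *Let $P$ be a squarefree polynomial with roots $b_r$, and let $\chi\in\mathrm{Op}(\mathbf b,(-\bar\alpha_k^\vee,\dots,-\bar\alpha_k^\vee))$. Let $c$ be the invariant of the lift of $(\chi,P)$. The following are equivalent:*

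1. *$\chi=\mathrm{Op}(y)$ for some $y\in Y$ with $\mathrm{Wr}(y)=P$;*
2. *$c=0$;*
3. *$\operatorname{Res}_{b_r}c=0$ for all $r$.*

*Proof.* Under condition 1, the lift is conjugate to $\partial+f$ by §3, so $c=0$. Condition 2 clearly implies condition 3.

Assume condition 3. Near $b_r$ the lift has a representative with $u=\alpha_k^\vee/(t-b_r)+u_0$ and $u_0$ regular, so it is regular at $b_r$ by (5). It is also regular at every other point of $\mathbb C$. Hence its canonical coefficients are polynomials.

Choose $\bar q$ canonical. Then the height $i$ part of $q$ is $O(t^{-i-1})$. By homogeneity, the canonical coefficients of the lift vanish at $\infty$, so they are zero. Therefore $f+q=\mathrm{Ad}(\gamma)f-\gamma'\gamma^{-1}$ for some $\gamma\in U(\mathbb C(t))$.

Choose $g\in G$ such that $p=ge^{tf}\gamma^{-1}$ equals $1$ at some point where $\gamma$ is regular. Since $p^{-1}p'=f+q$ lies in $\mathrm{Lie}\,Q$, the function $p$ takes values in $Q$. The point $y=Qg$ has oper $\chi$, and it has Wronskian $P$ by (3). ∎

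It remains to identify the residues. The Sugawara element of $\mathfrak s$ has Harish-Chandra image $\frac12(\bar u,\bar u)+(\rho^\vee,\bar u')$. The residue at $b_r$ of the corresponding operator is the $\mathfrak s$-part of $H_r$.

Let $\zeta$ be the projection of $\alpha_k^\vee$ to the centre of $\mathfrak l$. The central part of $u$ is $\zeta P'/P$. It contributes $(\zeta,\zeta)\sum_{s\ne r}(b_r-b_s)^{-1}$ to $\operatorname{Res}_{b_r}c$, and this is the central part of $H_r$. Thus
$$\operatorname{Res}_{b_r}c=\chi(H_r),$$
and Theorem C(b) follows from (G1) and Proposition 5.1. ∎

## 6. Arbitrary roots: proof of Theorem C(a)

We show that $\omega$ has the same squared overlap with every normalized eigenvector coming from a generic fibre $Y(b)$.

**Lemma 6.1.** *We have $H_r\omega=0$ for all $r$.*

*Proof.* Let $x,x'\in\mathfrak n$, and let $\xi,\eta$ lie in the opposite nilradical, which is dual to $\mathfrak n$. Both $[x,\xi]$ and $[x',\eta]$ lie in $\check{\mathfrak l}$. Hence
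$$\big(\Omega(x\otimes x'),\xi\otimes\eta\big)=([x,\xi],[x',\eta])=([[x,\xi],x'],\eta).$$
This is symmetric in $x$ and $x'$, because $[x,x']=0$. So $\Omega$ kills $\bigwedge^2\mathfrak n$, and $\Omega_{rs}\omega=0$ for all $r\neq s$. ∎

We need three facts about Bethe vectors. Let $z=(s,b)$ be a list of distinct complex numbers with colours $i(a)\in I$. The $s_a$ have colours in $J$, and $b_1,\dots,b_N$ have colour $k$. Put
$$\Phi=\sum_{a<a'}(\alpha_{i(a)}^\vee,\alpha_{i(a')}^\vee)\log(z_a-z_{a'}),\qquad u=\sum_a\frac{\alpha_{i(a)}^\vee}{t-z_a}.$$
This $\Phi$ is the master function for $M$. Let $s(b)$ be a holomorphic family of nondegenerate critical points of $\Phi$ in the variables $s$. Let $F_0(b)\in M^{\rm sing}$ be the corresponding Bethe vector divided by the square root of the Hessian determinant.

**(B1)** *$F_0$ is a $\mathcal B$-eigenvector with eigenvalue $\partial+\bar f+\bar u$* [FFR; F1, Theorem 4.11].

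**(B2)** *$(F_0|F_0)$ is a nonzero constant* [V, §5].

**(B3)** *The KZ equations $\kappa\,\partial_{b_r}F=H_rF$ have an asymptotic solution $e^{\Phi(s(b),b)/\kappa}(F_0+\kappa F_1+\cdots)$* [RV, Theorem 4.10 and (4.15)]. *In particular,*
$$\partial_{b_r}F_0=(H_r-\partial\Phi/\partial b_r)F_1.$$

The centre of $\check{\mathfrak l}$ adds the same scalar to $H_r$ and to $\partial\Phi/\partial b_r$, so it does not affect these statements.

**Lemma 6.2.** *There is $g\in\dot w_*U^-$ such that $\prod_{i\in I}\tau_i$ is squarefree and $\tau_k$ has only real roots.*

*Proof.* The map $\gamma\mapsto\dot w_*\gamma B$ is an open embedding of $U^-$ in $G/B$. So the set
$$A=\Big\{\gamma\in U^-:\dot w_*\gamma\in\bigcup_{\ell(v)\ge2}B^-\dot vB\Big\}$$
has codimension at least $2$, and $A\,e^{\mathbb Cf}$ is not dense in $U^-$.

Take $\gamma$ outside the closure of $A\,e^{\mathbb Cf}$, and put $g=\dot w_*\gamma$. Then every $ge^{af}$ lies in $B^-B$ or in some $B^-\dot s_iB$. Since $\lambda_{s_i}=-\alpha_i^\vee$, Lemma 3.2(i) shows that $\prod_i\tau_i$ is squarefree.

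Finally, the map $\gamma\mapsto[\tau_k]\in\mathbb P^N$ is dominant, and real-rooted polynomials are Zariski dense. ∎

**Lemma 6.3.** *Let $g\in\dot w_*U^-$ have $\prod_i\tau_i$ squarefree. Let $z=(s,b)$ list its roots, with the roots of $\tau_i$ coloured $i$. Then all first partial derivatives of $\Phi$, in both $s$ and $b$, vanish at $z$. If $b$ is real, the Hessian in $s$ is nondegenerate.*

*Proof.* The function $u$ is the one in (4). So $\partial+f+u$ is conjugate to $\partial+f$, and $c=0$. The first claim follows from $\operatorname{Res}_{z_a}c=\partial\Phi/\partial z_a$.

Let $\delta$ be in the kernel of the Hessian. Then $s+\epsilon\delta$ is a critical point over $R=\mathbb C[\epsilon]/(\epsilon^2)$. The associated $\bar{\mathfrak l}$-oper is
$$\partial+\bar f+\bar u+\epsilon\eta,\qquad\eta=\sum_a\frac{\delta_a\,\bar\alpha_{i(a)}^\vee}{(t-s_a)^2}.$$
It is regular at each $s_a$, by (5) applied in $\bar{\mathfrak l}$ with $z=s_a+\epsilon\delta_a$. It has type $-\bar\alpha_k^\vee$ at each $b_r$ and is Fuchsian at $\infty$. By (G3) it is independent of $\epsilon$. Since the conjugation action is free, there is a rational function $\xi$, valued in the positive nilpotent subalgebra of $\bar{\mathfrak l}$, with
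$$\eta=\xi'+[\bar f+\bar u,\xi].$$

Write $\xi=\sum_{m\ge1}\xi_m$ by height. Then
$$[\bar f,\xi_1]=\eta,\qquad[\bar f,\xi_{m+1}]=-\xi_m'-[\bar u,\xi_m].$$
The map $\operatorname{ad}\bar f$ is injective in positive heights, and both $\eta$ and $\bar u$ are $O(t^{-2})$. By induction, every $\xi_m$ vanishes at $\infty$.

Suppose $\xi\ne0$. Its top nonzero component satisfies $\xi_m'=-[\bar u,\xi_m]$. If $\xi_m$ vanishes to order $e\ge1$ at $\infty$, then the left side has order exactly $e+1$ and the right side has order at least $e+2$. This is impossible. So $\xi=0$, hence $\eta=0$ and $\delta=0$. ∎

*Proof of Theorem C(a).* Call $b$ *good* if the $b_r$ are distinct, $Y(b)$ has $d$ points, and $\mathcal B$ has simple spectrum on $M^{\rm sing}$. This is a Zariski open condition, and it holds for all distinct real $b_r$. The union $Y'$ of the good fibres is a nonempty Zariski open subset of $Y$, so it is connected. Define
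$$\mu(y)=(\omega|\pi_{\mathrm{Op}(y)}\omega),\qquad y\in Y'.$$
This does not depend on the ordering of the $b_r$, because permuting tensor factors changes $\omega$ only by a sign. It is holomorphic, because the spectrum is simple.

Take $g$ as in Lemma 6.2. Near $y_0=Qg\in Y'$, the roots $b$ are local coordinates on $Y$, and we can choose representatives in $\dot w_*U^-$ holomorphically. Lemma 6.3 gives a holomorphic family $s(b)$ of critical points along which $\partial\Phi/\partial b_r=0$. They are nondegenerate at $y_0$, and hence nearby.

By (B3), (G2) and Lemma 6.1,
$$\partial_{b_r}(\omega|F_0)=(\omega|H_rF_1)=(H_r\omega|F_1)=0.$$
The eigenlines in $M^{\rm sing}$ are orthogonal. So (B1) and (B2) show that
$$\mu=\frac{(\omega|F_0)^2}{(F_0|F_0)}$$
is constant near $y_0$. Hence $\mu$ is constant on $Y'$.

Let $b$ be good. Since $\omega\in M^{\rm sing}$, each nonzero $\pi_\chi\omega$ is an eigenvector, and it is killed by all the $H_r$. Theorem C(b) then gives
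$$\omega=\sum_{y\in Y(b)}\pi_{\mathrm{Op}(y)}\omega.$$
Pairing with $\omega$ gives $\mu=1/d$. This proves (2) for good $b$. It also proves, for good $b$,
$$\prod_{y\in Y(b)}(\phi-\phi(y))^{\operatorname{mult}(y)}\,\omega=0\qquad\text{for all }\phi\in\mathcal B.\tag{6}$$
For fixed $\phi$, both (2) and (6) are continuous in $b$. So they hold for all $b\in\mathbb C^N$.

Finally, fix any $b$ and $\chi\in\Sigma(b)$, and choose $\phi\in\mathcal B$ acting as $\pi_\chi$. Then $\phi$ equals $1$ at $\chi$ and $0$ on the rest of $\Sigma(b)$. If $\chi=\mathrm{Op}(y)$, then (2) gives $(\omega|\pi_\chi\omega)=\operatorname{mult}(y)/d\ne0$. If $\chi$ is not in the image, then (6) gives $\pi_\chi\omega=0$. ∎

## 7. Real roots: proof of Theorem C(c)

Fix signs $\varepsilon_1,\dots,\varepsilon_N$. For $0\le m\le N$, define the convex set
$$C_m=\{b\in\mathbb R^N:b_1=\dots=b_m=0,\ \ 0<\varepsilon_{m+1}b_{m+1}<\dots<\varepsilon_Nb_N\}.$$
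After reordering, every real $b$ lies in $\overline{C_0}$ for some choice of signs.

We use the following elementary principle. Suppose a finite multiset varies continuously over the closure of a convex set $C$, and has distinct elements over $C$. Then it is listed by continuous functions on $\overline C$. Indeed, the covering over $C$ is trivial, and every point of $\overline C$ has arbitrarily small neighbourhoods that meet $C$ in a connected set.

**Lemma 7.1.** *The eigenvalues of $\mathcal B$ on $M^{\rm sing}$ are listed by continuous functions $\chi_T$ on $\overline{C_0}$, indexed by the tableaux $T=(\nu_m)$. These functions are pairwise distinct on $C_0$. For $b\in C_m$, the oper $\chi_T(b)$ has type $\bar\nu_m$ at $0$.*

*Proof.* The weights of $\mathfrak n$ have multiplicity one, so each $V_\nu\otimes\mathfrak n$ is multiplicity free. An initial segment $\theta=(\nu_0,\dots,\nu_m)$ of a tableau therefore determines a summand $V_\theta\cong V_{\nu_m}$ of $\mathfrak n^{\otimes m}$. The weight $\nu_m$ is determined by $m$ and $\bar\nu_m$. Put
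$$M_\theta=(V_\theta\otimes\mathfrak n^{\otimes(N-m)})^{\rm sing}.$$
This space is $\mathcal B$-stable for $b\in\overline{C_m}$. For $b\in C_m$, (G1) shows that its eigenvalues are distinct and have type $\bar\nu_m$ at $0$. So they are listed by continuous functions on $\overline{C_m}$.

We label these functions by the tableaux extending $\theta$, using downward induction on $m$. For $m=N$, the space $M_\theta$ is a line. For $m<N$, we have $M_\theta=\bigoplus M_{\theta'}$, summed over the one-step extensions $\theta'$ of $\theta$. Over $C_{m+1}$ the eigenvalues on this sum are pairwise distinct, because different summands have different types at $0$. So each function on $\overline{C_m}$ restricts to exactly one function already labelled on $\overline{C_{m+1}}$, and it receives that label. The case $m=0$ is the lemma. ∎

By Kostant's theorem [K],
$$\textstyle\bigwedge^m\mathfrak n=\bigoplus_{w\in W^J,\ \ell(w)=m}V_{\lambda_w}.$$
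So a symmetrical tableau has $\nu_m=\lambda_{w_m}$ with $\ell(w_m)=m$. The vectors $w_m\rho^\vee$ and $w_{m-1}\rho^\vee$ have equal length and differ by a coroot $\beta^\vee$. Hence $w_m=s_\beta w_{m-1}$, and $(w_m)$ is a maximal chain in $W^J$. There are therefore at most $d$ symmetrical tableaux.

By Theorem B and the principle above, $Y(b)$ is listed by $d$ continuous functions $y_1,\dots,y_d$ on $\overline{C_0}$. By connectedness of $C_0$, continuity and Lemma 3.3, we have $\mathrm{Op}(y_i)=\chi_{T_i}$ on $\overline{C_0}$ for $d$ distinct tableaux $T_i$.

For $b\in C_m$, the Wronskian of $y_i(b)$ vanishes to order exactly $m$ at $0$. So $y_i(b)\in Y_w^\circ(0)$ with $\ell(w)=m$, and its oper has type $\bar\lambda_w$ at $0$. Thus every $T_i$ is symmetrical. By the count above, the $T_i$ are all the symmetrical tableaux. This proves Theorem C(c). ∎

## 8. The orthogonal Grassmannian

Take $G=\mathrm{Spin}_{2n+1}$ and $k=n$. Identify the row vector $\xi=(\xi_0,\dots,\xi_{2n})$ with the polynomial $\varphi=\sum\xi_it^i/i!$. Let $f$ be the matrix with ones on the subdiagonal. It acts as $d/dt$, which is skew for the form in §1.1, and
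$$\xi e^{tf}=(\varphi,\varphi',\dots,\varphi^{(2n)}).$$
Sending $Qg$ to the span of the first $n$ rows of $g$ identifies $Y$ with $\mathrm{OG}$. The upper left $n\times n$ block of $ge^{tf}$ is the Wronski matrix of these rows. Its determinant is $\Delta_n(ge^{tf})^2$, so $\mathrm{Wr}_n$ is the square root of the ordinary Wronskian.

For any $x\in X$ with Wronski matrix $l$, define $\mathrm{Op}(x)$ to be the $\mathfrak{pgl}_n$-oper $\partial+l^{-1}l'$. This extends the definition on $Y$. Given a basis $\varphi_1,\dots,\varphi_n$ of $x$, the oper has the diagonal representative
$$u_j=\Big(\log\frac{\mathrm{Wr}(\varphi_1,\dots,\varphi_j)}{\mathrm{Wr}(\varphi_1,\dots,\varphi_{j-1})}\Big)',$$
and
$$D_x=(\partial-u_n)\cdots(\partial-u_1).\tag{7}$$
The oper and the Wronskian together determine $D_x$, and hence $x$.

Identify $\check{\mathfrak l}$ with $\mathfrak{gl}_n$ so that $(u_1,\dots,u_n)\in\mathfrak h$ is the weight $(-u_n,\dots,-u_1)$. Since $\alpha_n^\vee=(0,\dots,0,2)$, we get $\mathfrak n=\mathrm{Sym}^2\mathbb C^n$. Suppose $x$ lies in the osculating Schubert cell of a partition $\nu$ at $a$. A basis with increasing orders of vanishing has $\operatorname{Res}_au_j=\nu_{n+1-j}$. So $\mathrm{Op}(x)$ has type $\nu$ at $a$.

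**Proof of Theorem A(a).** The coefficients of the column determinant generate the Feigin–Frenkel centre as a differential algebra. The Harish-Chandra image of the determinant is the product of its diagonal entries [CM]. Under our identification, that product is (7). Hence $\pi_x=\pi_{\mathrm{Op}(x)}$, and Theorem C(a) applies. ∎

**Proof of Theorem A(b).** We have $\sum_ju_j=2P'/P$, so $\partial+f+u$ is the lift of $(\mathrm{Op}(x),P)$. Expanding (7) gives
$$a_2=\sum_{i<j}u_iu_j-\sum_j(n-j)u_j'.$$
With $(u,u)=\sum u_j^2$ and $\rho^\vee=(n,\dots,1)$, we obtain
$$c=\tfrac12\Big(\sum_ju_j\Big)^2+\Big(\sum_ju_j\Big)'-a_2=\frac{2P''}{P}-a_2.$$
If $x\in\mathrm{OG}$, then $c=0$.

Conversely, assume $a_2=2P''/P$. At a root $b_r$ of $P$, the partition of $x$ is $(2)$ or $(1,1)$. In the second case $a_2$ would have the double pole $2/(t-b_r)^2$, which $2P''/P$ does not have. So the partition is always $(2)$. Proposition 5.1 gives $y\in\mathrm{OG}$ with the same oper and Wronskian as $x$, and hence $x=y$. ∎

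The squarefree hypothesis in (b) cannot be dropped. For $n=5$, the space $x=\langle1,t^3,t^4,t^5,t^{10}\rangle$ has $P=t^6$ and $a_2=60/t^2=2P''/P$, but it is not isotropic.

**Recovering Purbhoo's theorem.** Let $x_S(b)$ be the point that [P2] attaches to a rectangular standard tableau $S$ and the Wronskian $\prod_r(t-b_r)^2$. By [P2, Theorem 4], it has the following properties:

- It is continuous on each of the zones defined there.
- For $b\in C_0$, its partition at $b_r$ is $(2)$ exactly when $2r-1$ lies strictly left of $2r$ in $S$.
- For $b\in C_m$, its partition at $0$ is the shape of $S_{\le2m}$.

Points of $\mathrm{OG}$ over $C_0$ have partition $(2)$ at every $b_r$. For the corresponding tableaux $S$, Lemma 7.1 gives $\mathrm{Op}(x_S(b))=\chi_T(b)$, where $T$ is the sequence of shapes of the $S_{\le2m}$.

The constituents of $\bigwedge^m\mathrm{Sym}^2\mathbb C^n$ are indexed by the doubles $\widetilde\sigma$ of the strict partitions $\sigma$ of $m$ with parts at most $n$. So $T$ is symmetrical in our sense exactly when $S$ is symmetrical in Purbhoo's. Theorem C(c) therefore gives his theorem on $C_0$, and continuity on zones gives the remaining cases, including roots at $\infty$.

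## References

[CM] A. Chervov, A. Molev, *On higher order Sugawara operators*, IMRN (2009).

[DS] V. Drinfeld, V. Sokolov, *Lie algebras and equations of Korteweg–de Vries type*, J. Soviet Math. 30 (1985).

[FFR] B. Feigin, E. Frenkel, N. Reshetikhin, *Gaudin model, Bethe ansatz and critical level*, Comm. Math. Phys. 166 (1994).

[F1] E. Frenkel, *Gaudin model and opers*, arXiv:math/0407524.

[F2] E. Frenkel, *Langlands Correspondence for Loop Groups*, Cambridge University Press, 2007.

[FG] E. Frenkel, D. Gaitsgory, *Local geometric Langlands correspondence and affine Kac–Moody algebras*, Progr. Math. 253 (2006).

[GLP] M. Gillespie, J. Levinson, K. Purbhoo, *Schubert curves in the orthogonal Grassmannian*, arXiv:1903.01673.

[HKRW] I. Halacheva, J. Kamnitzer, L. Rybnikov, A. Weekes, *Crystals and monodromy of Bethe vectors*, arXiv:1708.05105.

[KP] S. Karp, K. Purbhoo, *Universal Plücker coordinates for the Wronski map and positivity in real Schubert calculus*, arXiv:2309.04645.

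[K] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).

[L] K. Lu, *Perfect integrability and Gaudin models*, SIGMA 16 (2020), 132.

[MTV1] E. Mukhin, V. Tarasov, A. Varchenko, *The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz*, Ann. of Math. 170 (2009).

[MTV2] E. Mukhin, V. Tarasov, A. Varchenko, *Schubert calculus and representations of the general linear group*, J. Amer. Math. Soc. 22 (2009).

[MV] E. Mukhin, A. Varchenko, *Critical points of master functions and flag varieties*, arXiv:math/0209017.

[P1] K. Purbhoo, *Reality and transversality for Schubert calculus in OG(n,2n+1)*, arXiv:0911.2039.

[P2] K. Purbhoo, *The Wronski map and shifted tableau theory*, arXiv:1009.0035.

[P3] K. Purbhoo, *A marvellous embedding of the Lagrangian Grassmannian*, arXiv:1403.0984.

[RV] N. Reshetikhin, A. Varchenko, *Quasiclassical asymptotics of solutions to the KZ equations*, arXiv:hep-th/9402126.

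[R] L. Rybnikov, *A proof of the Gaudin Bethe Ansatz conjecture*, arXiv:1608.04625.

[S] F. Sottile, *Frontiers of reality in Schubert calculus*, arXiv:0907.1847.

[T] D. Talalaev, *Quantization of the Gaudin system*, arXiv:hep-th/0404153.

[V] A. Varchenko, *Bethe ansatz for arrangements of hyperplanes and the Gaudin model*, arXiv:math/0408001.

[Z] A. Zabrodin, *How Calogero–Moser particles can stick together*, arXiv:2101.04490.
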